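\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\defn#1{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Carousel solutions of the gravitational $N$-body problem\\ by cabling resonant central configurations}
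\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\small\textbf{Abstract.} We show that any number of bodies in a nondegenerate planar central configuration can be replaced by small rotating clusters, each close to an arbitrary nondegenerate central configuration, so as to obtain relative periodic solutions of the $N$-body problem. This holds for all force exponents $\alpha\geq1$, including gravitation, without symmetry. No non-resonance hypothesis is needed if the clusters rotate with the same relative speed; for other speeds a condition remains on the frequencies below the rotation frequency. The result extends to all even dimensions and to degenerate configurations with nonzero Conley index. We also exhibit a central configuration of four bodies for which the replacement is impossible.

\medskip
\noindent\textbf{Keywords.} $N$-body problem, periodic solutions, resonance, Conley index.
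\end{minipage}
\end{center}

\section{Introduction}

A classical way to produce periodic motions of the $N$-body problem is to substitute a small, rapidly rotating subsystem for a body in a known motion. For three bodies this is the lunar problem of Hill \cite{Hill} and Moulton \cite{Mou06}. Crandall \cite{Cra} substituted a binary for a vertex of the Lagrange triangle, and Meyer \cite{Mey} did so for one body of a nondegenerate relative equilibrium. Meyer also found orbits in which a small distant body circles a non-resonant relative equilibrium. Kudryavtseva \cite{Kud} treated several planets with satellites whose masses are strongly ordered. In the language of braids \cite{Moo}, the substitution is called cabling.

Fontaine and Garc\'ia-Azpeitia \cite{FG1,FG2} gave the problem a variational form and allowed several clusters of arbitrary size and mass. They named the resulting motions \defn{carousel solutions}. A related superposition principle for point vortices is due to Gebhard \cite{Geb}. The main theorem of \cite{FG2} requires each cluster to be a nondegenerate critical orbit of its action in the whole loop space. For gravitation this never holds, because of the elliptic homographic motions. The gravitational result of \cite{FG2} is therefore limited to one cluster, non-resonant in a symmetry class, at the center of a rotationally symmetric configuration. The general gravitational case and the extension to higher dimensions are left open there. The present paper addresses both.

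\subsection*{Model: the $N$-body problem with clusters}

Let $E=\R^{2d}$ with an orthogonal complex structure $J$. The bodies are labelled by pairs $(j,k)$ with $1\le j\le n$ and $1\le k\le k_j$, where $n\geq2$. We assume that $k_j\geq2$ for $1\le j\le n_0$, with $n_0\geq1$, and that $k_j=1$ for $j>n_0$. The masses $m_{j,k}>0$ are arbitrary, and $M_j=\sum_km_{j,k}$. For $\alpha\geq1$ we consider
\begin{equation}\label{NBP}
\ddot q_{j,k}=-\sum_{(j',k')\neq(j,k)}m_{j',k'}\frac{q_{j,k}-q_{j',k'}}{|q_{j,k}-q_{j',k'}|^{\alpha+1}} .
\end{equation}
Gravitation is the case $\alpha=2$. Given nonzero integers $p_1,\dots,p_{n_0}$ and a small $\eps>0$, we use the parameters of \cite{FG2},
\begin{equation}\label{param}
\nu=\eps^{-(\alpha+1)/2}-1,\qquad \omega_j=1+p_j\nu,\qquad r_j=|\omega_j|^{-2/(\alpha+1)} .
\end{equation}
A carousel is a solution of the form
\begin{equation}\label{ansatz}
q_{j,k}(t)=e^{tJ}u_{0,j}(\nu t)+r_je^{\omega_jtJ}u_{j,k}(\nu t),
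\end{equation}
where the last term is absent for $j>n_0$. Here $u_0$ is a $2\pi$-periodic loop close to a central configuration $a_0$ of the masses $M_j$, and $u_j$ is a $2\pi$-periodic loop close to a central configuration $a_j$ of the $j$-th cluster. A carousel is periodic when $\nu$ is rational. Two solutions are \defn{geometrically distinct} if they are not related by a rotation and a time translation.

\subsection*{Main result: carousels without symmetry}

Let $d=1$, let $a_0,\dots,a_{n_0}$ be any nondegenerate central configurations, and let $p_j=\pm1$. Theorem \ref{main} gives, for every $\alpha\geq1$ and every small $\eps$, at least $n_0$ geometrically distinct carousels. For $\alpha>1$ they satisfy, after a rotation,
\[
q_{j,k}(t)=e^{tJ}a_{0,j}+r_je^{(\omega_jt+\vartheta_j)J}a_{j,k}+O(\eps^2),
\]
while the clusters have size of order $\eps$. The theorem goes further in two directions.

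First, it allows every $p_j$ that is \emph{admissible} for $a_j$ (Definition \ref{adm}). It suffices that $\ell/|p_j|$ is not a frequency of the relative equilibrium of $a_j$ for $0<\ell<|p_j|$, and many resonances in this range are allowed too. Resonances at or above the rotation frequency never obstruct existence. All integers $p_j\neq0$ are admissible for collinear clusters and, when $\alpha=2$, for all clusters of three bodies. In particular, carousels exist for all masses and all $p_j$ (Corollary \ref{allmasses}).

Second, the dimension $2d$ is arbitrary, and nondegeneracy is replaced by a topological condition: a connected family of central configurations is \emph{essential} if its Conley index has nonzero rational cohomology. The minima of the amended potential always qualify, whether or not they are isolated. This condition cannot simply be dropped. Theorem \ref{counter} gives a gravitational central configuration of four bodies in which a certain body cannot be replaced by any cluster.

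The hypotheses of both existence theorems of \cite{FG2} imply ours. The lower bound $n_0+1$ stated there counts time translates separately; in that count each of our $n_0$ solutions contributes a whole circle. One question remains open: we do not know whether admissibility can be omitted when the $|p_j|$ are not all equal (Remark \ref{open}).

\subsection*{Method: detuning and isolating blocks}

In its own units, a cluster feels the other bodies as a force of order $\nu^{-2}$. The slow rotation of the whole system detunes its period by the larger amount $\delta\asymp\nu^{-1}$. This difference of orders is familiar from lunar theory, where it is combined with the implicit function theorem. We use it without inverting the linearised equation.

The derivative of the action of a cluster with respect to the detuning is a quadratic form $W$. On loops that close after one revolution, $W\geq0$ by Wirtinger's inequality, and we prove that the only solutions with $W=0$ are the relative equilibria. The \L ojasiewicz inequality turns this rigidity into a lower bound of order $|\delta|$ for the gradient on the relevant part of a shell around the relative equilibria. The bound yields an isolating block, of the type of Gromoll and Meyer \cite{GM}, which withstands perturbations of order $\delta^2$. Its cohomology is nonzero because time translation is a circle action whose fixed points are the constant loops. A cup-length argument as in \cite{CZ,Flo} then gives the solutions.

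\section{Problem setting for carousels}

\subsection{The action functional}

The configuration spaces
\[
E_0=\Big\{x\in E^n:\sum_jM_jx_j=0\Big\},\qquad E_j=\Big\{x\in E^{k_j}:\sum_km_{j,k}x_k=0\Big\},\quad 1\le j\le n_0,
\]
carry the mass inner products, to which norms and gradients refer. Let $\phi(r)=r^{1-\alpha}/(\alpha-1)$ if $\alpha>1$ and $\phi(r)=-\log r$ if $\alpha=1$. Set
\[
U_j(x)=\sum_{k<k'}m_{j,k}m_{j,k'}\phi(|x_k-x_{k'}|),\qquad V_j(x)=\tfrac12|x|^2+U_j(x),
\]
and define $U_0,V_0$ in the same way with the masses $M_j$. A \defn{central configuration} is a critical point of the amended potential $V_j$. We drop the index $j$ when it is fixed. We have $\nabla U(x)=-\mathsf L(x)x$, where
\[
(\mathsf L(x)y)_k=\sum_{k'\neq k}m_{k'}|x_k-x_{k'}|^{-\alpha-1}(y_k-y_{k'})
\]
defines a positive definite operator on $E_j$.

Integrals are taken over $S^1=\R/2\pi\Z$ with total measure one. Let $X_j=H^1(S^1,E_j)$ with $\|u\|^2=\int|u|^2+|u'|^2$. We identify $E_j$ with the constant loops and write $\bar u$ for the mean of $u$. The functional
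\[
A_j^\lambda(u)=\int\tfrac12|\lambda u'+Ju|^2+U_j(u)
\]
is real analytic in $(\lambda,u)$ on the loops without collisions, and equals $V_j$ on constants. It is invariant under time shifts and under the rotation group $U(1)=\{e^{\theta J}\}$. A loop $u$ is critical if and only if $e^{tJ}u(\lambda t)$ solves $\ddot q=\nabla U_j(q)$.

Put $\lambda_0=\nu$, $w_0=1$ and, for $j\geq1$,
\[
\lambda_j=\frac{\nu}{\omega_j},\qquad w_j=r_j^{1-\alpha},\qquad \delta_j=\lambda_j-\frac1{p_j}=-\frac1{p_j\omega_j}.
\]
For $j\geq1$ and small $\eps$ we have
\begin{equation}\label{orders}
r_j\asymp\eps,\qquad w_j\geq1,\qquad |\delta_j|\asymp\nu^{-1},\qquad \eps^2/w_j\asymp\nu^{-2}.
\end{equation}
The following splitting is that of \cite{FG2}, with a sharper estimate of the coupling.

\begin{proposition}\label{action}
Near a compact set of constant loops without collisions, and for small $\eps$, the path \eqref{ansatz} solves \eqref{NBP} if and only if $u=(u_0,\dots,u_{n_0})$ is a critical point of
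\[
\A(u)=\sum_{j=0}^{n_0}w_jA_j^{\lambda_j}(u_j)+\cH(u).
\]
The coupling $\cH$ is analytic and satisfies, in the $C^2$ norm,
\begin{equation}\label{tidal}
\cH(u)=\frac12\sum_{j=1}^{n_0}r_j^2\int\sum_km_{j,k}\big\langle G_j(u_0)e^{p_jsJ}u_{j,k},e^{p_jsJ}u_{j,k}\big\rangle+O(\eps^3),
\end{equation}
where $G_j(x)=\sum_{j'\neq j}M_{j'}\nabla^2\Phi(x_j-x_{j'})$ and $\Phi(y)=\phi(|y|)$. In particular $\cH=O(\eps^2)$ in $C^2$.
\end{proposition}

\begin{proof}
Write $q_{j,k}=Q_{0,j}+Q_{j,k}$ with $Q_j\in E_j$, and $Q_{j,1}=0$ for $j>n_0$. The Lagrangian becomes $\sum_j\big(\frac12|\dot Q_j|^2+U_j(Q_j)\big)+h(Q)$, where
\[
h(Q)=\sum_{j<j'}\sum_{k,k'}m_{j,k}m_{j',k'}\big(\Phi(Q_{0,j}-Q_{0,j'}+Q_{j,k}-Q_{j',k'})-\Phi(Q_{0,j}-Q_{0,j'})\big).
\]
Substitute \eqref{ansatz} and put $s=\nu t$. Since $r_j^2\omega_j^2=w_j$, the uncoupled terms give $w_jA_j^{\lambda_j}$, up to a constant if $\alpha=1$. By rotation invariance, $h$ gives
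\[
\cH(u)=\int h\big(u_0,r_1e^{p_1sJ}u_1,\dots,r_{n_0}e^{p_{n_0}sJ}u_{n_0}\big),
\]
whose integrand is $2\pi$-periodic in $s$. Expand $h$ in $Q_1,\dots,Q_{n_0}$. The linear terms and the quadratic terms mixing two clusters vanish because $\sum_km_{j,k}Q_{j,k}=0$. This gives \eqref{tidal}.
\end{proof}

Rotations and time translations of $q$ act on $u$ by
\begin{equation}\label{torus}
u_j(s)\longmapsto e^{(\theta+p_j\tau)J}u_j(s+\tau),\qquad p_0:=0,
\end{equation}
and leave $\A$ invariant. In the plane, geometrically distinct carousels correspond to distinct orbits of this action.

\subsection{Essential families and admissible integers}

All cohomology has rational coefficients. A \defn{family} is a compact connected component $\cS$ of the set of central configurations in $E_j$. It is invariant under $SO(E)$. Since $V$ is analytic, $V$ is constant on $\cS$, and some neighbourhood of $\cS$ contains no other central configuration. Thus $\cS$ is an isolated invariant set for the flow of $-\nabla V$.

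\begin{definition}
A family is \defn{essential} if its Conley index \cite{Con} for this flow has nonzero cohomology.
\end{definition}

A central configuration $a$ is \defn{nondegenerate} if $\ker\nabla^2V(a)$ is the tangent space to $SO(E)a$. This orbit is then an essential family. Indeed, the stabiliser of $a$ is connected, so the negative bundle of the Hessian is orientable and the Thom isomorphism applies. Moreover, $V$ tends to $+\infty$ at collisions and at infinity, so it attains its minimum. Each component of the set of minima is a family. It is an attractor, hence essential.

For a central configuration $a$ and $\mu\in\R$, consider the Hermitian operator
\[
T_a(\mu)=(\mu-iJ)^2+\nabla^2U(a)\qquad\text{on }E_j\otimes\mathbb C .
\]
We call $\mu>0$ a \defn{frequency} of $a$ if $T_a(\mu)$ is singular, that is, if $i\mu$ is an eigenvalue of the linearisation at the relative equilibrium $e^{tJ}a$. A frequency is \defn{positive} if the Krein form
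\[
K_\mu(x)=\langle(\mu-iJ)x,x\rangle=\tfrac12\langle T_a'(\mu)x,x\rangle
\]
is positive definite on $\ker T_a(\mu)$. It is \defn{regular} if this form is nondegenerate there.

\begin{definition}\label{adm}
An integer $p\neq0$ is \defn{admissible} for a family $\cS$ if one of the following holds.
\begin{itemize}
\item[\textbf{(R1)}] For all $a\in\cS$, every frequency of $a$ of the form $\ell/|p|$ with $0<\ell<|p|$ is positive.
\item[\textbf{(R2)}] $d=1$, $\cS$ is the orbit of a nondegenerate $a$, every frequency of $a$ in $\frac1p\Z$ is regular, and $2$ is not a frequency of $a$.
\end{itemize}
\end{definition}

Condition (R1) is empty for $p=\pm1$. A planar configuration has finitely many frequencies, so for a single planar orbit (R1) can fail only on the multiples of finitely many integers larger than one.

\begin{lemma}\label{krein}
Every frequency $\mu>1$ is positive. If $d=1$ and $\alpha>1$, the same holds for $\mu=1$.
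\end{lemma}

\begin{proof}
The Hermitian operator $iJ$ has eigenvalues $\pm1$, which proves the first claim. Suppose that $x\in\ker T_a(1)$ and $K_1(x)=0$. Then $iJx=x$, so $\nabla^2U(a)x=0$. In the plane, a real symmetric matrix $S$ satisfies $\langle Sy,y\rangle=\frac12|y|^2\tr S$ for every eigenvector $y$ of $J$. Since $\tr\nabla^2\Phi(z)=(\alpha-1)|z|^{-\alpha-1}$, we get
\[
0=\langle\nabla^2U(a)x,x\rangle=\tfrac12(\alpha-1)\langle\mathsf L(a)x,x\rangle ,
\]
and therefore $x=0$.
\end{proof}

A related linear result is due to Hu and Wu \cite{HW}: for nondegenerate planar gravitational configurations, the Floquet multiplier $1$ in the shape directions is semisimple at every eccentricity. We need a nonlinear statement, which we prove next.

\subsection{Rigidity of relative equilibria}

Define $W_\lambda(u)=\lambda\,\partial_\lambda A^\lambda(u)=\int\langle\lambda u',\lambda u'+Ju\rangle$. For $u=\sum_\ell\hat u_\ell e^{i\ell s}$ and a constant loop $a$,
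\begin{equation}\label{fourier}
D^2A^\lambda(a)[u,u]=\sum_\ell\langle T_a(\lambda\ell)\hat u_\ell,\hat u_\ell\rangle,\qquad
W_\lambda(u)=\sum_\ell\lambda\ell\,\langle(\lambda\ell-iJ)\hat u_\ell,\hat u_\ell\rangle .
\end{equation}
In both sums the terms $\ell$ and $-\ell$ are equal. Note that $W_\lambda$ does not depend on $\bar u$.

\begin{lemma}\label{circles}
If $q(t)=c_0+e^{tJ}c_1$, with $c_0,c_1\in E_j$, is a collision-free solution of $\ddot q=\nabla U(q)$, then $c_0=0$.
\end{lemma}

\begin{proof}
The kinetic energy is constant, so $U(q(t))$ is constant. Write
\[
|q_k(t)-q_{k'}(t)|^2=P_{kk'}\big(1-b_{kk'}\cos(t-t_{kk'})\big),\qquad P_{kk'}>0,\quad 0\le b_{kk'}<1 .
\]
Suppose that $b=\max b_{kk'}$ is positive. Let $t_*$ be the phase of a pair attaining the maximum, and define $\tau_*>0$ by $\cosh\tau_*=1/b$. On the strip $|\operatorname{Im}t|<\tau_*$ all the right-hand sides have positive real part. Hence $U(q(t))$ extends holomorphically to the strip, term by term, and is constant there.

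Let $t=t_*+i\tau$ with $\tau\uparrow\tau_*$. The terms with $b_{kk'}=b$ and $t_{kk'}\equiv t_*\pmod{2\pi}$ are real and tend to $+\infty$. The other terms stay bounded. This is a contradiction, so all mutual distances are constant. Then $\mathsf L=\mathsf L(q(t))$ is constant, and the mean of the equation $\ddot q=-\mathsf Lq$ gives $\mathsf Lc_0=0$.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $p$ and $\cS$ satisfy \textup{(R1)}. Then every critical point $u$ of $A^{1/p}$ that is close enough to $\cS$ and satisfies $W_{1/p}(u)=0$ belongs to $\cS$.
\end{proposition}

\begin{proof}
Write $A=A^{1/p}$ and $W=W_{1/p}$. It suffices to consider a sequence $u_i$ of such critical points converging to some $a\in\cS$. Split $u_i=x_i+y_i$, where $x_i$ consists of the modes $\ell\in p\Z$ and $y_i$ of the others. By \eqref{fourier},
\[
0=W(x_i)+W(y_i),\qquad W(x_i)\geq0 .
\]
By shift invariance, $\nabla A(x_i)$ has only modes in $p\Z$. Projecting $\nabla A(u_i)-\nabla A(x_i)$ on the other modes gives $\nabla^2A(a)y_i=o(\|y_i\|)$.

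Suppose that $y_i\neq0$ infinitely often. The operator $\nabla^2A(a)$ is $p^{-2}I$ plus a compact operator. Hence a subsequence of $y_i/\|y_i\|$ converges to a unit vector $y$ in its kernel, with no modes in $p\Z$. By (R1) and Lemma \ref{krein}, all the frequencies present in $y$ are positive. So $W(y)>0$ by \eqref{fourier}, and $W(y_i)>0$ for some $i$, a contradiction.

Thus $u_i=x_i$ and $W(x_i)=0$ for large $i$. By \eqref{fourier}, the only nonconstant modes of $u_i$ are $\ell=\pm p$, and their coefficients satisfy $iJ\hat u_{\pm p}=\pm\hat u_{\pm p}$. This means that $u_i(s)=c_1+e^{-psJ}c_0$. Lemma \ref{circles}, applied to $e^{tJ}u_i(t/p)=c_0+e^{tJ}c_1$, gives $c_0=0$. So $u_i$ is a central configuration close to $\cS$, and it lies in $\cS$.
\end{proof}

\section{Lyapunov-Schmidt reduction and isolating blocks}

In this section we fix essential families $\cS_j\subset E_j$ for $0\le j\le n_0$ and admissible integers $p_j$ for $1\le j\le n_0$. Constants do not depend on $\eps$.

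\subsection*{Reduction to finite dimension}

Write $X_j=Z_j\oplus Y_j$, where $Z_0=E_0$ and, for $j\geq1$, $Z_j$ consists of the modes $|\ell|\le L$. The space $Y_j$ consists of the remaining modes. Take $L$ large, $\sigma>0$ small, $\nu$ large and $\lambda$ close to $1/p_j$. Then there is $c>0$ such that, at all loops within $2\sigma$ of $\cS_j$ and for all $\eta\in Y_j$,
\begin{equation}\label{convex}
D^2A_j^\lambda[\eta,\eta]\geq c\|\eta\|^2\quad(j\geq1),\qquad D^2A_0^\nu[\eta,\eta]\geq c\nu^2\|\eta\|^2 .
\end{equation}
Let $\cV_j=\{\xi\in Z_j:\dist(\xi,\cS_j)<\sigma_1\}$, where $\sigma_1$ is much smaller than $\sigma$.

Let $j\geq1$ and $\xi\in\cV_j$. By \eqref{convex}, $\eta\mapsto A_j^\lambda(\xi+\eta)$ has a unique minimiser $\varphi_j(\lambda,\xi)$ on the ball $\|\eta\|\le\sigma$ of $Y_j$. Since $\nabla A_j^\lambda$ vanishes on $\cS_j$,
\[
\|\varphi_j(\lambda,\xi)\|\le C\dist(\xi,\cS_j)\le\sigma/2 .
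\]
So the minimiser is interior, and it is analytic by the implicit function theorem. It vanishes when $\xi$ is constant. The function
\[
f_j(\lambda,\xi)=A_j^\lambda(\xi+\varphi_j(\lambda,\xi))
\]
is analytic and invariant under shifts and rotations. At constants, $f_j=V_j$ and $\nabla f_j=\nabla V_j$. Moreover,
\begin{equation}\label{dlambda}
\lambda\,\partial_\lambda f_j(\lambda,\xi)=W_\lambda(\xi+\varphi_j(\lambda,\xi)).
\end{equation}
The Hessian of $A_j^\lambda$ at $a\in\cS_j$ does not mix modes. Therefore $\varphi_j(\lambda,a+v)=O(\|v\|^2)$, and $\nabla^2f_j(\lambda,a)$ is the restriction of $\nabla^2A_j^\lambda(a)$ to $Z_j$. For $j=0$ we put $f_0=V_0$ and $\varphi_0=0$.

\begin{proposition}[Reduction and uniform estimates]\label{LS}
For small $\eps$ there is an analytic map $\eta:\prod\cV_j\to\prod Y_j$ such that each critical point $\xi$ of $\Psi(\xi)=\A(\xi+\eta(\xi))$ gives a critical point $\xi+\eta(\xi)$ of $\A$. There is a constant $K$ such that, for $j\geq1$,
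\begin{equation}\label{etaest}
\|\eta_0\|\le K\eps^2\nu^{-2},\qquad \|\eta_j-\varphi_j(\lambda_j,\xi_j)\|\le K\nu^{-2}.
\end{equation}
Furthermore, the errors $e_j=w_j^{-1}\nabla_{\xi_j}\Psi-\nabla f_j(\lambda_j,\xi_j)$ satisfy
\begin{equation}\label{errest}
\|e_0\|\le K\eps^2,\qquad \|e_j\|\le K\nu^{-2}\quad(j\geq1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{convex}, $w_j\geq1$ and Proposition \ref{action}, the function $\eta\mapsto\A(\xi+\eta)$ is uniformly convex on the product of the balls $\|\eta_j\|\le\sigma$. At $(\varphi_0,\dots,\varphi_{n_0})$ its gradient is that of $\cH$, which is $O(\eps^2)$. Its minimiser $\eta(\xi)$ is thus within $O(\eps^2)$ of that point, so it is interior and analytic.

The $Y_j$-component of $w_j\nabla A_j^{\lambda_j}$ vanishes at $\xi_j+\varphi_j$ and is $O(\eps^2)$ at $\xi_j+\eta_j$. Now \eqref{convex} and \eqref{orders} give \eqref{etaest}. Finally, for $\zeta\in Z_j$,
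\begin{equation}\label{ej}
\langle e_j,\zeta\rangle=\big(DA_j^{\lambda_j}(\xi_j+\eta_j)-DA_j^{\lambda_j}(\xi_j+\varphi_j)\big)[\zeta]+w_j^{-1}D_{u_j}\cH(\xi+\eta)[\zeta].
\end{equation}
The first term is $O(\|\eta_j-\varphi_j\|\,\|\zeta\|)$. This holds uniformly in $\nu$ for $j=0$ too, since the kinetic part does not couple $\eta_0$ with constants. This proves \eqref{errest}.
\end{proof}

\subsection*{Isolating blocks}

By a \defn{block} for a vector field $X$ we mean a compact set $B=\{g_1\le0,\dots,g_r\le0\}$, defined in some open set by analytic functions, such that on each face $B\cap\{g_i=0\}$ either $Xg_i<0$ everywhere or $Xg_i>0$ everywhere. The union $B^-$ of the faces of the second kind is the exit set. Orbits can leave $B$ only through $B^-$, and they do so immediately. Hence the exit time is a continuous function $B\to[0,\infty]$. The pair $(B,B^-)$ is triangulable \cite{Loj}, and $H^*(B,B^-)$ is the cohomology of the Conley index of the maximal invariant subset of $B$ \cite{Con}. We call $(B,B^-)$ a \defn{$\gamma$-block} for a function $f$ if the same sign conditions hold for all vectors $-\nabla f+e$ with $\|e\|\le\gamma$.

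Fix $j$ and drop it from the notation. Let $c$ now denote the value of $V$ on $\cS$, and put
\[
\chi(\xi)=|\nabla V(\bar\xi)|^2+\|\xi-\bar\xi\|^2,\qquad N_\rho=\{\xi\in\cV:\chi(\xi)\le3\rho\}.
\]
If $\sigma_1$ is small, $\chi$ vanishes on $\overline\cV$ only at $\cS$. There is then $\rho_0>0$ such that $N_\rho$ is compact for $\rho\le\rho_0$, and $N_\rho$ shrinks to $\cS$ as $\rho\to0$.

\begin{lemma}\label{block}
Let $f=f(\lambda,\cdot)$ and $\rho\le\rho_0$, and let $\|\nabla\chi\|\le D$ on $N_\rho$. Let $\kappa\geq2\gamma>0$ and $0<b\le\kappa\rho/(8D)$. Assume that, on $N_\rho$,
\begin{itemize}
\item[\textup{(a)}] $\|\nabla f\|\geq\kappa$ wherever $\chi\geq\rho$ and $|f-c|\le b$;
\item[\textup{(b)}] $\|\nabla f\|>\gamma$ wherever $|f-c|=b$.
\end{itemize}
Then $N_\rho$ contains a $U(1)$-invariant $\gamma$-block for $f$ with $H^*(B,B^-)\neq0$.
\end{lemma}

\begin{proof}
Put $g=\chi+4D(f-c)/\kappa$ and
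\[
B=\{\xi\in N_\rho:|f-c|\le b,\ g\le2\rho\},\qquad B^-=B\cap\{f=c-b\}.
\]
On $B$ we have $|g-\chi|\le\rho/2$. So $\chi<3\rho$ on $B$, and $\chi>\rho$ on the face $g=2\rho$. Let $X=-\nabla f+e$ with $\|e\|\le\gamma$. By (b), $Xf<0$ on the faces $f=c\pm b$. On the face $g=2\rho$, condition (a) gives $\|\nabla f\|\geq\kappa\geq2\gamma$, and hence
\[
Xg\le\tfrac32D\|\nabla f\|-\tfrac{2D}{\kappa}\|\nabla f\|^2<0 .
\]
Thus $(B,B^-)$ is a $\gamma$-block. It is invariant under rotations and time shifts.

The fixed points of the shifts form the pair $(B\cap E_j,B^-\cap E_j)$. This is a block for $-\nabla V$ with maximal invariant subset $\cS$, so its cohomology is nonzero. For a circle action with finitely many isotropy groups on a compact triangulable pair, the total rational Betti number of the fixed pair is at most that of the pair \cite[Chapter III, \S10]{Bre}. Hence $H^*(B,B^-)\neq0$.
\end{proof}

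To secure (b) we use an estimate of near-critical values, in the spirit of Yomdin \cite{Yom} and of D'Acunto and Kurdyka \cite{DK}.

\begin{lemma}\label{sard}
Let $j\geq1$. There is $C$ such that, for all $\lambda$ close to $1/p$, all $\gamma>0$ and every ball $\Delta\subset Z$ of radius $r$, the set
\[
\{f(\lambda,\xi):\xi\in\Delta\cap N_{\rho_0},\ \|\nabla f(\lambda,\xi)\|\le\gamma\}
\]
has Lebesgue measure at most $C\gamma r$.
\end{lemma}

\begin{proof}
These sets form a family, with parameters $\lambda,\gamma,\Delta$, which is definable in the o-minimal structure of globally subanalytic sets \cite{vdDM}. By definable choice we can select, for each value $y$ in the set, a point $\xi(y)$ at which it is attained, definably in all variables. By cell decomposition, the set splits into a uniformly bounded number of points and of intervals on which each coordinate of $\xi(y)$ is $C^1$ and monotone. On such an interval, $1=\langle\nabla f,\xi'(y)\rangle\le\gamma\|\xi'(y)\|$. Its length is therefore at most $2\gamma r\dim Z$.
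\end{proof}

\subsection*{Blocks for the coupled problem}

The following condition on an index $j\geq1$ is used only for the error estimate.
\begin{itemize}
\item[\textbf{(N)}] $d=1$, $\cS_j$ is the orbit of a nondegenerate $a_j$ and, if $\alpha=1$, the number $1$ is not a frequency of $a_j$.
\end{itemize}

\begin{proposition}\label{blocks}
Fix $j$ and a neighbourhood of $\cS_j$ in $Z_j$. For small $\eps$, this neighbourhood contains a $U(1)$-invariant pair $(B_j,B_j^-)$ with $H^*(B_j,B_j^-)\neq0$ which is a block for $-w_j^{-1}\grad_{\xi_j}\Psi$, for all values of the other variables. The gradient is taken in a suitable Riemannian metric near $B_j$. Under \textup{(N)}, $B_j$ can be chosen within $O(\nu^{-1})$ of $\cS_j$.
\end{proposition}

\begin{proof}
We use the $H^1$ metric except in the last case.

\medskip\noindent\textbf{The case $j=0$.} Fix a small $\rho$, and take $\kappa=\sqrt\rho$ and $b=\kappa\rho/(8D)$. Lemma \ref{block} applies with $\gamma=K\eps^2$, since $V_0$ has no critical points in $N_\rho\setminus\cS_0$. We conclude by \eqref{errest}.

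\medskip
From now on $j\geq1$. We write $F_\delta=f(1/p+\delta,\cdot)$ and take $\gamma=K\nu^{-2}\asymp\delta_j^2$.

\medskip\noindent\textbf{The case (R1).} Fix $\rho$ so small that Proposition \ref{rigid} applies to the loops $\xi+\varphi(1/p,\xi)$ with $\xi\in N_\rho$. We claim that there is $\kappa_0>0$ such that, for small $\delta\neq0$,
\begin{equation}\label{shell}
\|\nabla F_\delta\|+|F_\delta-c|\geq2\kappa_0|\delta|\qquad\text{on }N_\rho\cap\{\chi\geq\rho\}.
\end{equation}
Otherwise there are sequences $\xi\to\xi_*$ in this shell and $\delta\to0$ along which the left side is $o(\delta)$. Then $\xi_*$ is a critical point of $F_0$ with value $c$, and $\nabla F_0(\xi)=O(\delta)$. The \L ojasiewicz inequality \cite{Loj} states that $|F_0-c|^\theta\le C\|\nabla F_0\|$ near $\xi_*$, for some $\theta\in(0,1)$. Hence $F_0(\xi)-c=o(\delta)$, and
\[
o(\delta)=F_\delta(\xi)-F_0(\xi)=\delta\,\partial_\lambda f(1/p,\xi_*)+o(\delta).
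\]
By \eqref{dlambda}, $W_{1/p}$ vanishes at the critical loop $\xi_*+\varphi(1/p,\xi_*)$. Proposition \ref{rigid} gives $\xi_*\in\cS$, which contradicts $\chi(\xi_*)\geq\rho$. This proves \eqref{shell}.

Now let $\delta=\delta_j$. Condition (a) of Lemma \ref{block} holds with $\kappa=\kappa_0|\delta|\geq2\gamma$, for every $b$ in an interval $(0,b_0]$ with $b_0\asymp|\delta|$ and $b_0\le\kappa\rho/(8D)$. By Lemma \ref{sard}, the values of $b$ that violate (b) have measure $O(\delta^2)$. So some $b$ satisfies both conditions, and we conclude by \eqref{errest}.

\medskip\noindent\textbf{The case (R1) together with (N).} By Lemma \ref{krein}, all frequencies of $a$ in $\frac1p\Z$ are positive. Put $r=\dist(\xi,\cS)$. We claim that there is $\kappa_0>0$ such that, for small $r$ and $\delta$,
\begin{equation}\label{sharp}
r^2\|\nabla F_\delta(\xi)\|^2+(F_\delta(\xi)-c)^2\geq\kappa_0^2\delta^2r^4 .
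\end{equation}
After a rotation, $\xi=a+v$ with $v\perp Ja$ and $\|v\|=r$. If the claim fails, the curve selection lemma \cite{Loj} gives an analytic curve $(v(t),\delta(t))\to0$, with $v,\delta\neq0$ for $t>0$, along which
\[
\nabla F_\delta=o(\delta r),\qquad F_\delta-c=o(\delta r^2).
\]
By analyticity, $t\frac{d}{dt}(F_\delta-c)=O(F_\delta-c)$, $tv'=O(r)$ and $t\delta'\asymp\delta$. The chain rule then gives $\partial_\lambda f=o(r^2)$ along the curve. On the other hand, $\nabla F_\delta=o(r)$ shows that $v_0=\lim v/r$ lies in the kernel of $\nabla^2A^{1/p}(a)$. Its mean vanishes, because $a$ is nondegenerate and $v_0\perp Ja$. So $W_{1/p}(v_0)>0$. By \eqref{dlambda}, $\lambda\partial_\lambda f=r^2(W_{1/p}(v_0)+o(1))$, a contradiction.

Let $\delta=\delta_j$ and $\rho=(R\delta)^2$, where $R$ is a large constant. Nondegeneracy gives $\chi\asymp r^2$, and we can take $D=CR|\delta|$. By \eqref{sharp}, there are $\kappa_1,\kappa_2>0$ independent of $R$ such that (a) and the bound $b\le\kappa\rho/(8D)$ hold for
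\[
\kappa=\kappa_1R\delta^2,\qquad 0<b\le\kappa_2R^2|\delta|^3 .
\]
Every point of $N_\rho$ can be rotated into a ball of radius $CR|\delta|$ about $a$. By Lemma \ref{sard}, the values of $b$ that violate (b) have measure at most $C'R|\delta|^3$. For large $R$ we have $\kappa\geq2\gamma$ and a suitable $b$ exists. The resulting block lies within $O(\delta)$ of $\cS$.

\medskip\noindent\textbf{The case (R2).} Let $\delta=\delta_j$ and expand $\nabla^2F_\delta(a)=H_0+\delta H_1+O(\delta^2)$. Decompose the orthogonal complement of $Ja$ in $Z$ as $\cK\oplus\cY$, where $\cK$ is the kernel of $H_0$ in this complement and $\cY\perp\cK$. The restriction $H_\cY$ of $H_0$ to $\cY$ is invertible. The quadratic form of $H_1$ is $2pW_{1/p}$. Since the frequencies in $\frac1p\Z$ are regular, the compression $H_\cK$ of $H_1$ to $\cK$ is invertible too. The elements of $\cK$ contain none of the modes $0,\pm2p$.

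We use the coordinates $\xi=e^{\vartheta J}(a+z+y)$, with $z\in\cK$ and $y\in\cY$, and the product metric in $(\vartheta,z,y)$. Let $z^\pm$ and $y^\pm$ be the components in the positive and negative spectral subspaces of $\delta H_\cK$ and $H_\cY$. For constants $\kappa\le1\le R$ put
\[
B=\{\|z^\pm\|\le\kappa|\delta|,\ \|y^\pm\|\le R\delta^2\}.
\]
We first check that $\langle e_j,\zeta\rangle=o(\delta^2)$ on $B$ for unit vectors $\zeta\in e^{\vartheta J}\cK$. By \eqref{etaest}, the first term of \eqref{ej} equals
\[
D^2A^{\lambda_j}(e^{\vartheta J}a)[\eta_j-\varphi_j,\zeta]+o(\delta^2),
\]
and this Hessian term vanishes because its arguments have no mode in common. By \eqref{tidal}, the second term of \eqref{ej} equals
\[
w_j^{-1}r_j^2\int\sum_km_{j,k}\big\langle e^{-psJ}G_j(\xi_0)e^{psJ}e^{\vartheta J}a_k,\zeta_k\big\rangle+o(\delta^2).
\]
The integral vanishes, since the first vector has only the modes $0,\pm2p$.

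Taylor expansion of $\nabla F_\delta$ now gives, on $B$ and for $\eps$ small depending on $\kappa$ and $R$,
\[
w_j^{-1}\partial_y\Psi=H_\cY y+O(\delta^2),\qquad
w_j^{-1}\partial_z\Psi=\delta H_\cK z+O(\kappa^2\delta^2)+o(\delta^2).
\]
The constants in the $O$-terms do not depend on $\kappa$ or $R$. For small $\kappa$ and large $R$, the linear terms determine the signs on all four faces. So $B$ is a block, and its exit faces are those of $z^-$ and $y^-$. The pair $(B,B^-)$ is homotopy equivalent to the product of a circle with a disc relative to its boundary, so its cohomology is nonzero. It lies within $O(\delta)$ of $\cS$.
\end{proof}

\subsection*{The Lyusternik-Schnirelmann argument}

For a continuous map $\Theta$ to the circle, $[\Theta]\in H^1$ denotes the pull-back of the generator. The next lemma is a form of the standard cup-length estimate \cite{CZ,Flo}.

\begin{lemma}\label{cup}
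Let $(B,B^-)$ be a block for a negative gradient field of $\Psi$. Let $\Theta_1,\dots,\Theta_r:B\to S^1$, $r\geq0$, be continuous maps, each taking finitely many values on the critical set of $\Psi$. If $\beta\cup[\Theta_1]\cup\dots\cup[\Theta_r]\neq0$ for some $\beta\in H^*(B,B^-)$, then $\Psi$ has at least $r+1$ critical values in $B$.
\end{lemma}

\begin{proof}
Suppose that there are $m\le r$ critical values. Choose a level between each two consecutive ones. Choose an open set $O\subset B$ that contains the critical points and on which no $\Theta_i$ is onto, with $O=\emptyset$ if $m=0$.

A nonconstant orbit that stays in $B$ for all time crosses a chosen level. By compactness there is $T>0$ with the following property: an orbit that stays in $B$ during $[-T,T]$, and is outside $O$ at time $0$, crosses a chosen level during $(-T,T)$. Each level is crossed at most once. Hence an orbit that stays in $B$ during $[0,(2m+2)T]$ is in $O$ at one of the times $T,3T,\dots,(2m-1)T$; if $m=0$, there is no such orbit.

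Let $\Pi_t$ be the semiflow stopped at $B^-$. Let $O_0$ be the set of points with exit time less than $(2m+3)T$, and let $O_i=\Pi_{(2i-1)T}^{-1}(O)$ for $1\le i\le m$. These open sets cover $B$. Since $O_0$ deformation retracts onto $B^-$, the class $\beta$ comes from $H^*(B,O_0)$. Since $\Pi_t$ is homotopic to the identity, $[\Theta_i]$ vanishes on $O_i$ and comes from $H^1(B,O_i)$. Thus $\beta\cup[\Theta_1]\cup\dots\cup[\Theta_m]$ comes from $H^*(B,B)=0$, a contradiction.
\end{proof}

\subsection*{Existence of carousel solutions}

\begin{theorem}[Carousels for all exponents]\label{main}
Let $\alpha\geq1$ and $d\geq1$, and let the masses be arbitrary positive numbers. Let $\cS_j\subset E_j$, $0\le j\le n_0$, be essential families, and let $p_j$ be admissible for $\cS_j$, $1\le j\le n_0$; for instance, $p_j=\pm1$. For every $\varrho>0$ there is $\eps_0>0$ such that the following holds for all $\eps\in(0,\eps_0)$.
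\begin{itemize}
\item[\textup{(i)}] Equation \eqref{NBP} has a solution of the form \eqref{param}--\eqref{ansatz} with $\dist_{H^1}(u_j,\cS_j)<\varrho$ for all $j$.
\item[\textup{(ii)}] If $d=1$, there are at least $n_0$ geometrically distinct such solutions.
\item[\textup{(iii)}] If moreover $\cS_0$ is the orbit of a nondegenerate $a_0$ and \textup{(N)} holds for all $j\geq1$, these solutions can be chosen so that, in $H^1$ and for some phases $\vartheta_j$,
\[
u_0=e^{\vartheta_0J}a_0+O(\eps^2),\qquad u_j=e^{\vartheta_jJ}a_j+O(\eps^{(\alpha+1)/2}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take the pairs of Proposition \ref{blocks} in small neighbourhoods of the $\cS_j$. Their product $(B,B^-)$ is a block for the field with components $-w_j^{-1}\grad_{\xi_j}\Psi$. This is the negative gradient of $\Psi$ for a weighted product metric. By the K\"unneth formula, $H^*(B,B^-)\neq0$. Lemma \ref{cup} with $r=0$ gives a critical point of $\Psi$, and Propositions \ref{LS} and \ref{action} give (i).

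Let $d=1$, and let $\theta_j\in S^1$ be the argument of the vector $\bar u_{j,1}-\bar u_{j,2}$. This vector is nonzero and depends only on $\xi_j$. The map $\theta_j$ is $U(1)$-equivariant, so $(B_j,B_j^-)$ is the product of a circle with a fibre of $\theta_j$. Hence there is $\beta\in H^*(B,B^-)$ with $\beta\cup[\theta_0]\cup\dots\cup[\theta_{n_0}]\neq0$. The maps
\[
\Theta_j=p_1(\theta_j-\theta_0)-p_j(\theta_1-\theta_0),\qquad 2\le j\le n_0,
\]
are invariant under \eqref{torus}, and
\[
[\theta_0]\cup[\theta_1]\cup[\Theta_2]\cup\dots\cup[\Theta_{n_0}]=p_1^{n_0-1}[\theta_0]\cup\dots\cup[\theta_{n_0}].
\]
Therefore $\beta\cup[\Theta_2]\cup\dots\cup[\Theta_{n_0}]\neq0$. Suppose that the critical points in $B$ give only finitely many geometrically distinct solutions. Then each $\Theta_j$ takes finitely many values on them, and Lemma \ref{cup} gives $n_0$ critical values. Solutions with different actions are geometrically distinct. This proves (ii).

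In case (iii), a critical point satisfies $|\nabla V_0(\xi_0)|\le K\eps^2$ by \eqref{errest}. Nondegeneracy gives $\dist(\xi_0,\cS_0)=O(\eps^2)$. For $j\geq1$, Proposition \ref{blocks} gives $\dist(\xi_j,\cS_j)=O(\nu^{-1})$. The estimates follow from \eqref{etaest} and the bound on $\varphi_j$.
\end{proof}

The $2\pi p_j$-nondegeneracy assumed in \cite{FG2} says that $a_j$ is nondegenerate and has no frequency in $\frac1{p_j}\Z$. It implies (R1) and (N). The gravitational theorem of \cite{FG2} has $p_1=1$ and nondegenerate $a_0,a_1$, so (R1) and (N) hold there as well. We do not impose its discrete symmetry on the solutions.

\begin{remark}\label{open}
If all $|p_j|$ are equal, replacing $\nu$ by $|p_1|\nu$ reduces the problem to $p_j=\pm1$. In particular, a single cluster needs no condition on $p_1$. In general, (R1) enters the proofs of (i) and (ii) only through Proposition \ref{rigid}. So these statements can fail for essential families only if some $\cS_j$ is accumulated by nonconstant critical loops of $A_j^{1/p_j}$ on which $W_{1/p_j}=0$. We have not been able to exclude this for $|p_j|\geq2$ outside the cases of Definition \ref{adm}.
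\end{remark}

\section{Admissibility for collinear configurations and triangles}

In this section $d=1$. On the configurations of $k$ bodies on a line with a given ordering, $V$ is strictly convex and proper. This gives Moulton's $k!/2$ orbits of collinear central configurations \cite{Mou10}. The next proposition is essentially known for $\alpha=2$, where it underlies the use of Weinstein's theorem near these configurations; see \cite{Yu}.

\begin{proposition}\label{collinear}
For $\alpha\geq1$, every collinear central configuration is nondegenerate and all its frequencies are positive. Hence every $p\neq0$ is admissible.
\end{proposition}

\begin{proof}
Place $a$ on the first axis, with $a_1<\dots<a_k$. Regard $\mathsf L=\mathsf L(a)$ as an operator on scalar configurations with zero center of mass. Then $\nabla^2U(a)=\operatorname{diag}(\alpha\mathsf L,-\mathsf L)$ and $\mathsf La=a$.

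We recall an argument of Conley; see \cite{Pac}. Put $c_{il}=|a_i-a_l|^{-\alpha-1}$. In the coordinates $y_{i+1}-y_i$, the $(i,h)$ entry of $\mathsf L$ is
\[
\sum_{l>h}m_l(c_{il}-c_{i+1,l})<0\quad\text{if }h>i,\qquad \sum_{l\le h}m_l(c_{i+1,l}-c_{il})<0\quad\text{if }h<i .
\]
The eigenvector $a$ has positive coordinates. By the Perron--Frobenius theorem, $1$ is a simple eigenvalue of $\mathsf L$ and the other eigenvalues are larger.

Each eigenvalue $\sigma\geq1$ contributes to $T_a(\mu)$ the block
\[
\begin{pmatrix}\mu^2+1+\alpha\sigma&2i\mu\\-2i\mu&\mu^2+1-\sigma\end{pmatrix},
\]
with determinant $\mu^4+((\alpha-1)\sigma-2)\mu^2+(1+\alpha\sigma)(1-\sigma)$. At $\mu=0$ the block is singular only for $\sigma=1$, with a one-dimensional kernel. So $a$ is nondegenerate.

The constant term of the determinant is not positive. Hence there is at most one positive root, and the determinant has positive derivative there. At this root the nonzero eigenvalue of the block is positive, because the first diagonal entry is. The vanishing eigenvalue therefore has positive derivative, and this derivative is $2K_\mu(x)$ for a unit vector $x$ in the kernel.
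\end{proof}

\begin{corollary}\label{allmasses}
For all $\alpha\geq1$, all positive masses, all nonzero integers $p_j$ and all small $\eps$, the planar problem \eqref{NBP} has at least
\[
n_0\,\frac{n!}{2}\prod_{j=1}^{n_0}\frac{k_j!}{2}
\]
geometrically distinct carousels.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to each choice of collinear orbits $\cS_0,\dots,\cS_{n_0}$. The products of these orbits are disjoint and invariant under \eqref{torus}.
\end{proof}

\begin{proposition}
For $\alpha=2$, every $p\neq0$ is admissible for every central configuration of three bodies.
\end{proposition}

\begin{proof}
By Proposition \ref{collinear}, only the Lagrange triangle remains. It is nondegenerate, and its classical characteristic polynomial \cite[\S18]{SM} gives
\[
\det T_a(\mu)=\mu^2(\mu^2-1)\Big(\mu^4-\mu^2+\frac\beta4\Big),\qquad \beta=27\,\frac{m_1m_2+m_1m_3+m_2m_3}{(m_1+m_2+m_3)^2}.
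\]
All frequencies lie in $(0,1]$. They are simple roots, except for the irrational root $1/\sqrt2$ when $\beta=1$. At a simple root the vanishing eigenvalue of $T_a(\mu)$ has nonzero derivative, so the frequency is regular. Thus (R2) holds.
\end{proof}

Consequently, under gravitation, any bodies of a nondegenerate planar central configuration can be replaced by binaries, Euler configurations or Lagrange triangles, with any division of their masses and any integers $p_j\neq0$.

\section{A central configuration that cannot be cabled}

We finally show that some hypothesis on the central configurations is necessary.

\begin{theorem}\label{counter}
Let $\alpha=2$, $d=1$, $n=4$ and $n_0=1$. There are positive masses $M_1,\dots,M_4$ and a central configuration $a_0$, isolated up to rotation, with the following property. For any division of $M_1$ into a cluster, any central configuration $a_1$ of that cluster and any $p_1\neq0$, there is no sequence of carousels with $\eps\to0$ and $(u_0,u_1)\to(a_0,a_1)$ in $H^1$.
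\end{theorem}

\begin{proof}
\textbf{The averaged equation.} Consider such a sequence, for masses with sum one, and let $\xi=\bar u_0$. Testing the equation for $u_0$ against $u_0-\xi$ and using \eqref{convex} gives $u_0-\xi=O(\eps^2\nu^{-2})$. Testing it against constants and using \eqref{tidal} gives
\[
\nabla V_0(\xi)+\tfrac14r_1^2|a_1|^2\,\nabla\tr G_1(\xi)=o(\eps^2).
\]
Here $\tr G_1=\sum_{j\geq2}M_jd_{1j}^{-3}$, with $d_{ij}=|\xi_i-\xi_j|$. Put $c=r_1^2|a_1|^2/(4M_1)$, which is positive and of order $\eps^2$. The equation becomes
\begin{equation}\label{avg}
\Gamma_i:=\sum_{j\neq i}M_j(\psi_{ij}-1)(\xi_j-\xi_i)=o(c),
\end{equation}
where $\psi_{ij}=d_{ij}^{-3}+3c\,d_{ij}^{-5}$ if $1\in\{i,j\}$, and $\psi_{ij}=d_{ij}^{-3}$ otherwise.

Take $M_1=m$ and $M_2=M_3=(1-m-M_4)/2$. After a rotation and a translation,
\[
\xi_1=(x_1,y_1),\qquad \xi_2=(-b,0),\qquad \xi_3=(b,0),\qquad \xi_4=(x,y).
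\]
Let $\Gamma=(\Gamma_1,\Gamma_2^x,\Gamma_4)\in\R^5$. The identities $\sum M_i\Gamma_i=0$ and $\sum M_i\,\xi_i\wedge\Gamma_i=0$ show that $\Gamma=0$ implies $\Gamma_i=0$ for all $i$. So for $c=0$ the zeros of $\Gamma$ are, up to translation, the central configurations.

\medskip\noindent\textbf{The limit $M_4=0$.} When the first three bodies are not collinear, $\Gamma_1$ and $\Gamma_2^x$ are independent linear combinations of $\psi_{12}-1$, $\psi_{13}-1$ and $\psi_{23}-1$. Their vanishing gives $b=1/2$, $x_1=0$ and $y_1=y_1(c)$, with
\[
y_1(0)=\sqrt3/2,\qquad y_1'(0)=2/\sqrt3 .
\]
On the axis $x=0$, with $z=y_1-y>0$, we then have $\Gamma_4^x=0$ and $\Gamma_4^y=mP-(1-m)Q$, where
\[
P=z^{-2}+3cz^{-4}-z,\qquad Q=y\big((y^2+\tfrac14)^{-3/2}-1\big).
\]
For $c=0$ and $0<y<\sqrt3/2$, both $P$ and $Q$ are positive, and $Q/(P+Q)$ tends to zero at both ends of the interval. Let $y_*$ be a point where this quotient attains its maximum $m_*\in(0,1)$. By analyticity it is a strict local maximum.

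At the solution with $y=y_*$ and $m=m_*$ we have $\partial_y\Gamma_4^y=0$. Since
\[
\partial_x\Gamma_4^x+\partial_y\Gamma_4^y=\sum_{j\le3}M_j(2+d_{j4}^{-3})>0,
\]
it follows that $\partial_x\Gamma_4^x>0$. Also $\partial_m\Gamma_4^x=0$ and $\partial_m\Gamma_4^y=P+Q>0$. The derivative of $\Gamma$ with respect to $(b,x_1,y_1,x,m)$ is thus block triangular and invertible. Near this point, the equation $\Gamma=e$ determines these five variables as analytic functions of $(y,M_4,c,e)$. In particular,
\[
m=\mathfrak m(y,M_4,c,e),\qquad \mathfrak m(y,0,c,0)=\frac{Q}{P+Q}.
\]
For fixed $y$ and at $c=0$,
\[
\frac{dP}{dc}=z^{-4}\Big(3-\frac2{\sqrt3}(2z+z^4)\Big)>0,
\]
because $0<z<\sqrt3/2$. Hence $\partial_c\mathfrak m\le-\kappa$ near $(y_*,0,0,0)$, for some $\kappa>0$.

\medskip\noindent\textbf{Choice of the masses.} Fix a small closed interval $I$ centered at $y_*$. Then fix $M_4>0$ so small that $\mathfrak m(\cdot,M_4,0,0)$ is larger at $y_*$ than at the ends of $I$. Its maximum $m^*$ on $I$ is attained at an interior point. Let $a_0$ be the corresponding central configuration, with $M_1=m^*$. It is isolated up to rotation, since $\mathfrak m(\cdot,M_4,0,0)$ is analytic and not constant. A sequence of carousels converging to $(a_0,a_1)$ would give, by \eqref{avg}, points $y\in I$ and errors $e=o(c)$ with
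\[
m^*=\mathfrak m(y,M_4,c,e)\le m^*-\kappa c+o(c).
\]
This is impossible for small $c>0$.
\end{proof}

\end{document}
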